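\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Soc}{Soc}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\perf}{D^b(\Lambda\text{-proj})}

\begin{document}

\title[Homology of perfect complexes]{Short Proofs of Webb's Theorems on the Homology of Perfect Complexes for a Self-Injective Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 16G70; Secondary 18G80}
\keywords{Perfect complex, self-injective algebra, Auslander-Reiten triangle}

\begin{abstract}
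Webb proved that the homology of perfect complexes over a self-injective algebra stabilizes far from the rim of the Auslander-Reiten quiver. He deduced that, in radical length at least 3, the homology of indecomposable perfect complexes in a fixed degree is unbounded. We give simpler proofs of both theorems, over any field. The first follows from one induction, which finds the kernel and cokernel of every map in the homology diagram. For the second we write down the complexes and check directly that they are indecomposable, with no Auslander-Reiten theory.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda$ be a finite dimensional self-injective algebra over a field $k$. A perfect complex is a bounded complex of finitely generated projective $\Lambda$-modules, and we write $\perf$ for the homotopy category of such complexes. By a theorem of Wheeler \cite{Whe}, its Auslander-Reiten components are of type $\ZZ A_\infty$, apart from those belonging to semisimple blocks. Webb \cite{Web} obtained from this two principal results about homology, and our purpose is to simplify their proofs.

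The first result is that, in a component without projective modules, $H_0$ stabilizes away from the rim to a single module, following a definite pattern \cite[Theorem 3.8]{Web}. Webb counts composition factors by one induction and passes isomorphisms along a ladder of meshes by another. We keep his ladder, but pass kernels and cokernels along it, as is familiar for regular components of module categories \cite{Rin}. One induction then gives every part of the statement (Theorem~\ref{stabilization}).

The second result is that if $\Rad^2\Lambda\ne0$ then $\dim H_0$ is unbounded on indecomposable perfect complexes \cite[Theorem 5.1]{Web}. Here the simplification is greater. The proof in \cite{Web} depends on Auslander-Reiten triangles, Wheeler's theorem, the stabilization theorem, a separate analysis of the components containing projective modules, and a criterion for a complex to lie on the rim. We use none of these. For each $n$ we exhibit an indecomposable complex whose $H_0$ is the direct sum of $n$ copies of a fixed non-zero module (Theorem~\ref{large}). The proof needs only Fitting's lemma and basic properties of projective-injective modules, and Section~\ref{large-section}, which contains it, can be read directly after the first paragraph of Section~\ref{prelim}.

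Our complexes are built from the two kinds of map that occur in Webb's proof, and the way they are joined is suggested by the mapping cones in Auslander-Reiten triangles. Arguing upwards from an indecomposable lowest term is a known way to prove a complex indecomposable; see Buchweitz and Flenner \cite{BF}. Joining two branches at a root, with neither branch mapping to the other over the root, is in the spirit of Kinser's construction of representations of rooted trees \cite{Kin}. For algebraically closed fields there is also a general theorem of Zhang and Han \cite{ZH}: the homology modules of the indecomposable objects of the bounded derived category have bounded dimension exactly when the algebra is derived discrete. That work uses covering theory and cleaving functors.

Wheeler's theorem is needed even to state the first result, and it is quoted in \cite{Web}. In a final section we include a short proof of it, so that the only Auslander-Reiten theory assumed here is Happel's.

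\section{Preliminaries}\label{prelim}

Throughout, $\Lambda$ is self-injective and modules are finitely generated. We use the following standard facts \cite[IV.3]{ARS}. Projective modules are injective, and the indecomposable ones have simple socle. The Nakayama functor $\nu$ is a self-equivalence of the module category, and if $R$ is projective then $\nu^{-1}R$ is the projective cover of $\Soc R$. Differentials lower degree by 1, and $X_{\ge i}$ is the complex obtained from $X$ by deleting the terms of degree less than $i$. By Fitting's lemma, the chain endomorphisms of an indecomposable bounded complex form a local ring.

Put $\tau=\nu[-1]$. We recall from Happel \cite[I.4]{Hap}, \cite{Hap2} that each indecomposable object $X$ of the Krull-Schmidt category $\perf$ lies in an Auslander-Reiten triangle
\begin{equation}\label{AR}
\tau X\longrightarrow E\longrightarrow X\xrightarrow{\ h\ }\nu X,
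\end{equation}
with these properties.
\begin{itemize}
\item[(AR1)] The morphism $h$ is non-zero. We have $h\phi=0$ unless $\phi:W\to X$ is split epi, and $\psi h=0$ unless $\psi:\nu X\to W$ is split mono.
\item[(AR2)] For indecomposable $Y$, the irreducible morphisms $\tau X\to Y$, and likewise $Y\to X$, are exactly the components of the maps in \eqref{AR} with respect to decompositions $E\cong Y\oplus Y'$.
\end{itemize}

We state the shape of the components in coordinates that suit our argument. A proof is given in Section~\ref{shape-section}.

\begin{theorem}[Wheeler \cite{Whe}]\label{shape}
Suppose that $\Lambda$ has no semisimple summand. Each Auslander-Reiten component of $\perf$ is of type $\ZZ A_\infty$. That is, its vertices can be indexed as $C_{a,b}$, for integers $a\le b$, so that $\tau C_{a,b}=C_{a-1,b-1}$ and the Auslander-Reiten triangles begin
\begin{equation}\label{mesh}
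C_{a,b-1}\longrightarrow C_{a,b}\oplus C_{a+1,b-1}\longrightarrow C_{a+1,b}
\qquad(a<b).
\end{equation}
Here $C_{a,b}$ is read as $0$ when $a>b$.
\end{theorem}

\begin{definition}
The \textit{rim} consists of the complexes $C_{i,i}$. The position $(a,b)$ has \textit{horizontal coordinate} $a+b$ and \textit{distance} $b-a$ from the rim, and its \textit{wing rim} consists of the positions $(i,i)$ with $a\le i\le b$. Following \cite{Web}, we obtain the \textit{homology diagram} by choosing an irreducible morphism for each arrow and applying $H_0$. We write $M_{a,b}=H_0(C_{a,b})$ and $M_i=M_{i,i}$.
\end{definition}

\section{The homology diagram of a quiver component}\label{diagram-section}

Fix a component that contains no projective module. Being closed under powers of $\tau$, it contains no shift of one either. In particular it belongs to a non-semisimple block of $\Lambda$, and Theorem~\ref{shape} applies. The next result holds however the irreducible morphisms are chosen.

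\begin{proposition}\label{sequences}
For all $a\le b$, the map $M_{a,b-1}\to M_{a,b}$ is injective with cokernel isomorphic to $M_b$, and the map $M_{a,b}\to M_{a+1,b}$ is surjective with kernel isomorphic to $M_a$.
\end{proposition}

\begin{proof}
We use induction on $b-a$. When $a=b$ the maps are $0\to M_b$ and $M_a\to0$. When $a<b$, the irreducible morphism in question is a component of a triangle \eqref{mesh}, by (AR2). No morphism $\Lambda[i]\to C_{a+1,b}$ is split epi, so by (AR1) the third map of this triangle vanishes on every $H_i=\Hom(\Lambda[i],-)$. Hence
$$
0\to M_{a,b-1}\to M_{a,b}\oplus M_{a+1,b-1}\to M_{a+1,b}\to0
$$
is exact. This says that, after one change of sign, the square
$$
\xymatrix@R=16pt{
M_{a,b-1}\ar[r]\ar[d]&M_{a,b}\ar[d]\\
M_{a+1,b-1}\ar[r]&M_{a+1,b}}
$$
is both a pullback and a pushout. Opposite sides therefore have isomorphic kernels and isomorphic cokernels. The assertions hold for the bottom and left sides by induction, so they hold for the top and right sides.
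\end{proof}

We can now read off the stabilization theorem.

\begin{theorem}[{Webb \cite[Theorem 3.8]{Web}}]\label{stabilization}
The homology diagram of a component containing no projective module has the following properties.
\begin{enumerate}
\item If the wing rims of two positions differ only in places where $M_i=0$, the modules at those positions are isomorphic. If the positions are also adjacent, the map between them is an isomorphism.
\item There is a module $\Sigma$ such that, for each horizontal coordinate, all modules far enough from the rim are isomorphic to $\Sigma$. Its composition factors, with multiplicity, are those of $\bigoplus_i M_i$.
\item Let $s$ and $t$ be the least and greatest $i$ with $M_i\ne0$. For $0\le j<t-s$ put $A_j=M_{s,s+j}$ and $B_j=M_{t-j,t}$. Then
$$
M_{a,b}\cong
\begin{cases}
0&\text{if $b<s$ or $a>t$,}\\
A_j&\text{if $a\le s$ and $b=s+j$,}\\
B_j&\text{if $a=t-j$ and $b\ge t$,}\\
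\Sigma&\text{if $a\le s$ and $b\ge t$,}
\end{cases}
$$
and each arrow joining two positions with the same label is an isomorphism (see Figure~\ref{pattern}).
\end{enumerate}
\end{theorem}

\begin{figure}[ht]
$$
\xymatrix@R=10pt@C=10pt{
0\ar[dr]&&A_0\ar[dr]&&\bullet\ar[dr]&&B_0\ar[dr]&&0\\
\cdots&A_0\ar[ur]\ar[dr]&&A_1\ar[ur]\ar[dr]&&B_1\ar[ur]\ar[dr]&&B_0\ar[ur]\ar[dr]&\cdots\\
A_0\ar[ur]\ar[dr]&&A_1\ar[ur]\ar[dr]&&\Sigma\ar[ur]\ar[dr]&&B_1\ar[ur]\ar[dr]&&B_0\\
\cdots&A_1\ar[ur]&&\Sigma\ar[ur]&&\Sigma\ar[ur]&&B_1\ar[ur]&\cdots}
$$
\caption{The top of the homology diagram when $t-s=2$}\label{pattern}
\end{figure}

\begin{proof}
(1) An arrow adds or removes one position $(i,i)$ of the wing rim, and by Proposition~\ref{sequences} it is an isomorphism exactly when $M_i=0$. We may therefore strip zeros from both ends of a wing rim without changing the module. Doing this to the two given wing rims leaves the same interval, possibly empty.

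(2) and (3). We have $M_i\cong\nu^{-i}H_{-i}(C_{0,0})$, and $C_{0,0}$ is bounded and not acyclic, so $s$ and $t$ exist. Part (1) gives $M_{a,b}\cong M_{\max(a,s),\min(b,t)}$, and with it all of (3), where $\Sigma=M_{s,t}$. If $a+b$ is fixed and $b-a$ is large then $a\le s$ and $b\ge t$. Finally, Proposition~\ref{sequences} provides a filtration $0\subseteq M_{s,s}\subseteq M_{s,s+1}\subseteq\cdots\subseteq M_{s,t}=\Sigma$ with factors $M_s,\ldots,M_t$.
\end{proof}

The same induction shows that homology stabilizes when $C_{0,0}$ is a non-simple projective module. In that case $C_{a,b}$ lies in degrees $a,\ldots,b$, and only the meshes at the rim can fail to be exact on homology, so we start the induction at $b-a=1$. The modules at its start are zero for the maps $M_{a,b-1}\to M_{a,b}$ with $b\ge2$, and for the maps $M_{a,b}\to M_{a+1,b}$ with $a\le-2$. These maps are thus isomorphisms, and the stable value is $M_{-1,1}$. It is identified as the heart of the projective module in \cite[Theorem 3.10]{Web}.

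\section{Complexes with large homology}\label{large-section}

In this section we assume $\Rad^2\Lambda\ne0$. Choose an indecomposable projective module $P$ with $\Rad^2P\ne0$. Its socle is simple, so $\Soc P\subseteq\Rad^2P$. Let $\alpha:Q\to P$ be a projective cover of $\Rad P$ followed by the inclusion.

\begin{lemma}\label{alpha}
The map $\alpha$ has the following properties.
\begin{enumerate}
\item $\alpha(\Soc Q)=0$, and $\Soc Q$ is a proper submodule of $\Rad Q$.
\item No non-zero direct summand of $Q$ is mapped into $\Soc P$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\alpha(\Soc Q)\ne0$ then some indecomposable summand of $Q$ embeds in $\Rad P$. Being injective it is then a proper summand of $P$, which is impossible. Thus $\Soc Q\subseteq\Ker\alpha\subseteq\Rad Q$, and the second inclusion is proper because $\alpha(\Rad Q)=\Rad^2P\ne0$.

(2) We have $\alpha^{-1}(\Soc P)\subseteq\alpha^{-1}(\Rad^2P)=\Rad Q$.
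\end{proof}

For $i\in\ZZ$ we apply $\nu^{-i}$ to $\alpha$, and write the result as $\alpha:Q_{i+1}\to P_i$. Lemma~\ref{alpha} holds for each of these maps. Since $P_{i+1}=\nu^{-1}P_i$ and $Q_{i+1}=\nu^{-1}Q_i$, we may choose maps
$$
\sigma:P_{i+1}\to P_i\qquad\text{and}\qquad\sigma:Q_{i+1}\to Q_i,
$$
each having as kernel the radical of its source and as image the socle of its target. All composites $\sigma\sigma$, $\sigma\alpha$ and $\alpha\sigma$ are zero, so the following definition produces a complex.

\begin{definition}
Fix $m\ge1$. For $a\le b$, the perfect complex $X(a,b)$ is formed from the direct sum of the \textit{rows}
$$
Q_{j+m}\xrightarrow{\sigma}\cdots\xrightarrow{\sigma}Q_{j+1}\xrightarrow{\alpha}P_j
\qquad(a\le j\le b)
$$
by adding to the differential the maps $\sigma:P_{j+1}\to P_j$ for $a\le j<b$. The subscript of each term is its degree. An example is shown in Figure~\ref{comb}.
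\end{definition}

\begin{figure}[ht]
$$
\xymatrix@R=12pt{
Q_5\ar[r]^\sigma&Q_4\ar[r]^\sigma&Q_3\ar[r]^\alpha&P_2\ar[dr]^\sigma\\
&Q_4\ar[r]^\sigma&Q_3\ar[r]^\sigma&Q_2\ar[r]_\alpha&P_1\ar[dr]^\sigma\\
&&Q_3\ar[r]^\sigma&Q_2\ar[r]^\sigma&Q_1\ar[r]_\alpha&P_0}
$$
\caption{The complex $X(0,2)$ for $m=3$; its terms are the direct sums of the columns}\label{comb}
\end{figure}

\begin{proposition}\label{indecomposable}
The chain complex $X=X(a,b)$ is indecomposable.
\end{proposition}

\begin{proof}
We use induction on $b-a$, and renumber so that $a=0$. Then $X_0=P_0$ and $X_{\ge1}=U\oplus V$, where $V=(Q_m\to\cdots\to Q_1)$ comes from row $0$ and $U$ consists of the other rows. Either $U=0$, or $U=X(1,b)$ is indecomposable by induction.

Suppose that $X$ decomposes. Since $P_0$ is indecomposable, $X$ has an indecomposable summand $Z$ with $Z_0=0$. It is a summand of $U\oplus V$, and we let $u:Z\to U$ and $v:Z\to V$ be the components of its inclusion. The differential of $X$ vanishes on $Z_1$, so
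\begin{equation}\label{root}
\sigma u_1+\alpha v_1=0.
\end{equation}
A retraction onto $Z$ gives $pu+qv=1$ in the local ring $\End(Z)$. Hence $u$ or $v$ is split mono.

Suppose that $v$ is split mono, and let $Z_i$ be the lowest non-zero term of $Z$. Then $v(Z_i)$ is a non-zero summand of $Q_i$. If $i>1$ it lies in $\Ker\sigma=\Rad Q_i$, which is impossible. If $i=1$ then $\alpha$ maps it into $\Soc P_0$ by \eqref{root}, contrary to Lemma~\ref{alpha}(2).

So $u$ is split mono, and therefore an isomorphism. By \eqref{root}, the chain map $f=-vu^{-1}:U\to V$ satisfies $\alpha f_1=\sigma\ne0$. We restrict $f$ to row $1$, which is a subcomplex of $U$ and reaches one degree higher than $V$:
$$
\xymatrix@R=18pt{
Q_{m+1}\ar[r]^\sigma\ar[d]&Q_m\ar[r]^\sigma\ar[d]^{f_m}&\cdots\ar[r]^\sigma&Q_2\ar[r]^\alpha\ar[d]^{f_2}&P_1\ar[d]^{f_1}\\
0\ar[r]&Q_m\ar[r]^\sigma&\cdots\ar[r]^\sigma&Q_2\ar[r]^\sigma&Q_1.}
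$$
We claim that the composite across each square is zero. This is clear for the leftmost square. If $f_i\sigma=0$, where $2\le i\le m$, then $f_i$ kills $\Soc Q_i$. Its image then lies in $\Rad Q_i$: otherwise $f_i$ followed by the projection to some indecomposable summand would be a split epimorphism that kills the socle. Hence $\sigma f_i=0$, and the claim passes to the next square.

The last square gives $f_1\alpha=0$, so $f_1$ kills $\Rad P_1$ and has image in $\Soc Q_1$. Now $\alpha f_1=0$ by Lemma~\ref{alpha}(1), a contradiction.
\end{proof}

It remains to make many rows pass through degree zero.

\begin{theorem}[{Webb \cite[Theorem 5.1]{Web}}]\label{large}
If $\Lambda$ is self-injective with radical length at least $3$, then $\dim H_0(X)$ is unbounded as $X$ ranges over the indecomposable objects of $\perf$.
\end{theorem}

\begin{proof}
Given $n\ge1$, take $m=n+2$ and $X=X(-n-1,-2)$. In degrees $1,0,-1$ this complex is the direct sum of $n$ copies of $Q_1\xrightarrow{\sigma}Q_0\xrightarrow{\sigma}Q_{-1}$, one from each row. Therefore
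$$
H_0(X)\cong(\Rad Q_0/\Soc Q_0)^n,
$$
which has dimension at least $n$ by Lemma~\ref{alpha}(1). The ring of chain endomorphisms of $X$ is local by Proposition~\ref{indecomposable}. The endomorphism ring in $\perf$ is a non-zero quotient of it, so $X$ is indecomposable there too.
\end{proof}

Shifting gives the same conclusion in any degree. For $\Lambda=k[x]/(x^3)$ every $P_i$ and $Q_i$ is $\Lambda$, the maps $\alpha$ and $\sigma$ are multiplication by $x$ and $x^2$, and $H_0(X)\cong k^n$.

\section{The shape of a quiver component}\label{shape-section}

We finish by proving Theorem~\ref{shape}, and so assume that $\Lambda$ has no semisimple summand. Equivalently, no simple module is projective. Other proofs are in \cite{Whe}, \cite[Theorem 5.4]{HKR} and \cite[Theorem 3.9]{Sch}. Like the last of these, ours counts projective summands, and we make no claim of priority for it.

Call a perfect complex \textit{minimal} if each differential has image in the radical. Every object $X$ of $\perf$ is represented by a minimal complex, unique up to isomorphism of complexes. We let $r(X)$ be the total number of indecomposable summands of its terms, so that $r(\tau X)=r(X)$.

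\begin{lemma}\label{middle}
The middle term of \eqref{AR} is $E=X^+\oplus X^-$, where $X^+$ is indecomposable, $X^-$ is indecomposable or zero, and $r(X^-)<r(X)<r(X^+)$.
\end{lemma}

\begin{proof}
We may take $X$ to be minimal with lowest non-zero term $X_0$. The projection $\nu X\to(\nu X)_{\ge1}$ kills $H_0(\nu X)\ne0$, so it is not split mono. By (AR1), $h$ factors through the subcomplex $\nu X_0$, and so is represented by a chain map whose only non-zero component is $h_0:X_0\to\nu X_0$.

The image of $h_0$ lies in the radical. Indeed, if $X\ne X_0$ then the inclusion $X_0\to X$ is not split epi, so its composite with $h$ is null-homotopic and $h_0$ factors through the differential of $\nu X$. If $X=X_0$ we apply (AR1) to a projective cover of $\Rad X_0$, and find that $h_0$ has image in $\Soc\nu X_0\subseteq\Rad\nu X_0$.

It follows that the shifted mapping cone $E$, with terms $E_i=X_i\oplus\nu X_{i+1}$, is minimal, and $r(E)=2r(X)$. Because $h$ contributes only to the differential $E_0\to E_{-1}$, the projection $E_{\ge0}\to X$ is a split epimorphism of complexes. As $\End(X)$ is local, $E$ has an indecomposable summand $X^+$ for which $(X^+)_{\ge0}\to X$ is split epi. Thus $r(X^+)\ge r(X)$. Equality would make $X^+\to X$ an isomorphism and force $h=0$. So $r(X^+)>r(X)$, and a complement $X^-$ has $r(X^-)<r(X)$.

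If $Y$ is any indecomposable summand of $E$, then by (AR2) the object $\tau X$ is a summand of the middle term of the triangle ending at $Y$. This gives $r(X)\le2r(Y)$, so $X^-$ has at most one indecomposable summand.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{shape}]
Choose $C_0$ in the component with $r(C_0)$ least, and define $C_{n+1}=C_n^+$. Then $C_0^-=0$. By (AR2), $\tau C_n$ is a summand of the middle term of the triangle ending at $C_{n+1}$. Since $r(\tau C_n)<r(C_{n+1})$, it is $C_{n+1}^-$. Put $C_{a,b}=\tau^{-b}C_{b-a}$. Applying powers of $\tau$ to the triangles just found gives the triangles \eqref{mesh}. These show that every neighbour of a $C_{a,b}$ is again of this form, so the $C_{a,b}$ exhaust the component. They are pairwise non-isomorphic, because $r$ determines $b-a$, and the lowest degree of the minimal complex then determines $b$.
\end{proof}

\end{document}
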